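\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\co}[1]{\overline{#1}}

\title{Online Connectivity Augmentation without the Cactus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online {\sc Connectivity Augmentation Problem} (CAP), a $k$-edge-connected graph on $n$
vertices and a set of purchasable links are known in advance. Vertex pairs arrive over time, and
each must be made $(k+1)$-edge-connected on arrival, using as few links as possible overall.

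Garg and Subramanian (2026) proved that online CAP has a deterministic $O(\log n)$-competitive
algorithm, which is optimal. Their proof and the two later ones we know of all rest on the cactus
or circular representation of minimum cuts. We give a self-contained proof, about a page long, that
works in the input graph itself. It uses no representation of the minimum cuts, no reduction, and
no other online algorithm. Its one tool is a textbook inequality for three cuts.
\end{abstract}

\section{Introduction}

How cheaply can a network be made to survive one more edge failure, if we learn only gradually
which pairs of nodes need the protection? The online {\sc Connectivity Augmentation Problem} (CAP)
formalizes this question. Its input is a $k$-edge-connected graph $G=(V,E)$ with $n$ vertices and a
set $L\subseteq\binom V2$ of \emph{links}. Requests $\{s,t\}$ are then revealed one at a time.
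Before seeing the next request, the algorithm has to buy links so that $G$, together with the links
bought so far, contains $k+1$ edge-disjoint $s$--$t$ paths. Purchases are permanent, and each link
costs one unit.

The case $k=1$ is the online {\sc Tree Augmentation Problem} (TAP). Its competitive ratio is
$\Theta(\log n)$, with the lower bound due to Gupta, Krishnaswamy, and Ravi~\cite{GKR12} and the
upper bound to Naor, Umboh, and Williamson~\cite{NUW22}. Garg and
Subramanian~\cite[Theorem~1.1]{GS26} extended the upper bound to every $k$. We know of three proofs
of their theorem.

The original proof passes to the cactus representation of Dinitz, Karzanov, and
Lomonosov~\cite{DKL76}. It splits the cactus into a TAP instance and one instance for each cycle,
solves the latter through online Steiner forest~\cite{BC97}, and compares the optima of all these
instances. Garg, Hommelsheim, and Lindermayr~\cite{GHL26} prove the stronger statement with link
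costs. They unfold the cactus into a cycle, build a laminar family of intervals online, divide it
into chains using a balanced search tree, and cover each chain. For unit costs their argument
becomes much shorter, but it still takes place on the cycle. Hathcock, Subramanian, Umboh, and
Zlatin~\cite{HSUZ26} prove the stronger statement in which single minimum cuts arrive. They use the
circular ordering theorem of~\cite{DKL76} to turn links into points and cuts into unions of two
three-sided rectangles, and then invoke the hitting set algorithm of De, Singh, and
T\'oth~\cite{DST24} and its analysis. Thus each proof needs a global structure theorem for minimum
cuts before its online argument can begin.

\subsection{Our Results}

We prove the theorem of Garg and Subramanian directly, with an explicit constant.

\begin{theorem}\label{thm:main}
Online CAP admits a deterministic polynomial-time algorithm whose competitive ratio is at most
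$4+8\log_{3/2}n=O(\log n)$, for every $k\ge1$.
\end{theorem}

\begin{remark}
A few more lines improve the ratio to $4+8\log_2 n$; see the end of Section~\ref{sec:main}. Our
argument uses both unit costs and requests for pairs, so it does not recover the extensions
in~\cite{GHL26,HSUZ26}.
\end{remark}

\subsection{Our Technique}

The algorithm repeatedly selects a minimal uncovered cut that separates the requested pair. For
each side $A$ of this cut, it buys a \emph{guard}: a minimal set of links leaving $A$ that covers
every minimum cut which occupies more than two thirds of $A$ and can be covered by such a link.
Minimality is used twice. A guard has at most two links, since three would give three minimum cuts
with a common vertex and a private vertex each, which is impossible. Also, a selected cut is not
crossed by any cut selected later. Consequently, any two selected cuts covered by the same link are
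nested and differ in balance by a constant factor, so there are only $O(\log n)$ of them.

Several of these ingredients come from earlier work. Charging to one optimal link at a time, with a
vertex count that shrinks geometrically, is how Garg and Subramanian analyze online
TAP~\cite[Section~6]{GS26}. Selecting minimal uncovered cuts is familiar from offline primal-dual
algorithms~\cite{WGMV95}. That it produces a laminar family online was shown for cycles
in~\cite{GHL26}, and Claim~\ref{clm:nested} is that observation in an arbitrary graph. The
algorithm of~\cite{GHL26} also buys up to four representative links for a cut, chosen by their
positions on the cycle. The inequality for three cuts is in Lov\'asz's book~\cite{Lov79}, and the
excluded configuration is a standard consequence of it. Goemans and Ramakrishnan~\cite{GR95} use
the inequality in a similar way to identify a near-minimum cut by two terminals on each side (see
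also~\cite{BCW22}). Our contribution is the notion of a guard, which is defined by cardinalities
alone and takes the place of both the cut representation and the search structure built on it.

\subsection{Further Related Work}

Offline, CAP has a $1.393$-approximation~\cite{CTZ21}, and its weighted version has a
$(1.5+\varepsilon)$-approximation~\cite{TZ23}. Online, the logarithmic lower bound persists when
the requests come in random order~\cite{GS26}. Long, Mahabadi, and Tarnawski~\cite{LMT26} study the
online augmentation of vertex connectivity.

\subsection*{Organization of the Paper}

Section~\ref{sec:prelim} fixes notation and states the cut inequality. Section~\ref{sec:main}
contains the algorithm and its analysis. Appendix~\ref{app:triple} proves the inequality, and
Appendix~\ref{app:time} verifies the running time.

\section{Preliminaries}\label{sec:prelim}

Graphs are undirected and may have parallel edges. Throughout, $k\ge1$, and we consider only
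requests that buying all of $L$ would serve.

\begin{definition}[Competitive Ratio]
Let $\OPT$ be a smallest set of links serving all requests. An online algorithm is
\emph{$c$-competitive} if it buys at most $c\,|\OPT|$ links on every instance.
\end{definition}

For $A\subseteq V$, write $\co A=V\setminus A$. For a graph $H$ on $V$, let $d_H(A)$ be the number
of edges of $H$ between $A$ and $\co A$. Then $d_G(A)\ge k$ whenever $\emptyset\ne A\ne V$.

\begin{definition}[Cuts and Covering]
A \emph{$k$-cut} is a set $A\subseteq V$ with $d_G(A)=k$. Its \emph{sides} are $A$ and $\co A$,
both of which are $k$-cuts. A link \emph{covers} $A$ if exactly one of its endpoints is in $A$, and
a set of links covers $A$ if one of its members does. A $k$-cut is \emph{uncovered} if no link
bought so far covers it.
\end{definition}

By Menger's theorem, a set of links serves $\{s,t\}$ exactly when it covers every $k$-cut that
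contains $s$ but not $t$. Beyond this, we need only the following inequality.

\begin{proposition}[{\cite[Problem~6.48]{Lov79}}]\label{prop:triple}
Let $H$ be a graph on $V$ and let $T_1,T_2,T_3\subseteq V$. Put $P_0=T_1\cap T_2\cap T_3$ and
$P_i=T_i\setminus\bigcup_{j\ne i}T_j$ for $i=1,2,3$. Then
\[
d_H(P_0)+d_H(P_1)+d_H(P_2)+d_H(P_3)\le d_H(T_1)+d_H(T_2)+d_H(T_3).
\]
\end{proposition}

The proof is a short edge count, given in Appendix~\ref{app:triple}. Taking the third set to be $V$
gives ordinary submodularity:
\begin{equation}\label{eq:sub}
d_H(S\cap T)+d_H(S\cup T)\le d_H(S)+d_H(T)\qquad\text{for all }S,T\subseteq V.
\end{equation}

\section{An \texorpdfstring{$O(\log n)$}{O(log n)}-Competitive Algorithm for Online CAP}
\label{sec:main}

We now prove Theorem~\ref{thm:main}, starting with the links that the algorithm buys for a cut.

\begin{definition}[Large Subcut and Guard]\label{def:guard}
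Let $A$ be a $k$-cut. A \emph{large subcut} of $A$ is a $k$-cut $T\subseteq A$ such that
$|T|>\frac23|A|$ and some link of $L$ covers both $T$ and $A$. A \emph{guard} of $A$ is an
inclusion-minimal set of links, each covering $A$, that together cover all large subcuts of $A$.
\end{definition}

A guard exists because the set of all links covering $A$ covers every large subcut of $A$.

\subsection{Algorithm}

Each iteration of the loop in Algorithm~\ref{alg:main} is called a \emph{round}.

\begin{algorithm}[ht]
\caption{Serving a request $\{s,t\}$.}\label{alg:main}
\While{some uncovered $k$-cut contains $s$ but not $t$}{
  Select an inclusion-minimal such $k$-cut $S$.\\
  Buy a guard of $S$ and a guard of $\co S$.
}
\end{algorithm}

Since the request can be served, some link of $L$ covers the selected cut $S$. Hence $S$ is a large
subcut of itself, and its guard covers it. Every round therefore buys a new link, so the loop ends,
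and at that point the request is served.

\subsection{Analysis via a Charging Argument}

The competitive ratio follows from two bounds.

\begin{lemma}\label{lem:guard}
Every guard has at most two links.
\end{lemma}

\begin{lemma}\label{lem:link}
Over the whole request sequence, each link of $L$ covers the selected cut in at most
$1+2\log_{3/2}n$ rounds.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every selected cut separates a requested pair, so we can charge its round to a link of $\OPT$ that
covers it. By Lemma~\ref{lem:link}, there are at most $(1+2\log_{3/2}n)\,|\OPT|$ rounds. By
Lemma~\ref{lem:guard}, each round buys at most four links. Appendix~\ref{app:time} shows that a
round takes polynomial time.
\end{proof}

\subsubsection{Bound for a Guard}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
Suppose that a guard of $A$ contains three links $\ell_1,\ell_2,\ell_3$. Let $x_i$ be the endpoint
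of $\ell_i$ in $A$, so that $\ell_i$ covers a subset of $A$ exactly when the subset contains $x_i$.
By minimality, for each $i$ there is a large subcut $T_i$ covered by $\ell_i$ and by no other link
of the guard. Thus $x_i$ lies in $T_i$ and in neither of the other two sets.

Each $T_i$ misses fewer than a third of the vertices of $A$, so $T_1\cap T_2\cap T_3\ne\emptyset$.
The four disjoint sets $P_0,\dots,P_3$ of Proposition~\ref{prop:triple} are therefore all nonempty,
and we obtain the contradiction
\[
4k\le\sum_{i=0}^3 d_G(P_i)\le\sum_{i=1}^3 d_G(T_i)=3k. \qedhere
\]
\end{proof}

\subsubsection{Bound for a Link}

We first show that selected cuts do not cross.

\begin{claim}\label{clm:nested}
Let $S$ be the cut selected in some round, and let $T$ be a $k$-cut that is uncovered at the start
of that round. Then some side of $T$ is contained in some side of $S$.
\end{claim}

\begin{proof}
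Let $\{s,t\}$ be the current request, with $s\in S$. Replacing $T$ by $\co T$ if necessary, assume
$s\in T$. If $S\cup T=V$, then $\co T\subseteq S$. Otherwise, let $H$ be $G$ together with the
links bought before this round. We have $d_H(S)=d_H(T)=k$ and $d_H(S\cup T)\ge k$, so
\eqref{eq:sub} gives $d_H(S\cap T)\le k$. As $S\cap T$ contains $s$ but not $t$, it is an uncovered
$k$-cut. The minimality of $S$ forces $S\subseteq T$, that is, $\co T\subseteq\co S$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:link}]
Fix a link $\ell=\{u,v\}$. For a $k$-cut $S$ covered by $\ell$, define its \emph{balance}
\[
\rho(S)=\frac{|\text{the side of $S$ containing $u$}|}{|\text{the side of $S$ containing $v$}|}
\in\Bigl[\frac1n,\,n\Bigr].
\]
Suppose that $\ell$ covers the cut $S$ selected in one round and the cut $T$ selected in a later
round. Then $T$ is uncovered both before and after the round of $S$. By Claim~\ref{clm:nested},
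some side $B$ of $T$ is contained in some side $A$ of $S$. The link $\ell$ covers both $A$ and $B$,
yet the guard bought for $A$ does not cover $B$. Hence $|B|\le\frac23|A|$, since otherwise $B$
would be a large subcut of $A$. Also $|\co B|\ge|\co A|$. It follows that
$\rho(T)\le\frac23\rho(S)$ if $u\in B$, and $\rho(T)\ge\frac32\rho(S)$ if $v\in B$.

So if $\ell$ covers the selected cut in $m$ rounds, then any two of the $m$ balances differ by a
factor of at least $3/2$. All of them lie in $[1/n,n]$, which gives $(3/2)^{m-1}\le n^2$.
\end{proof}

\begin{remark}
Lemma~\ref{lem:guard} remains true if $\frac23$ is replaced by $\frac12$ in
Definition~\ref{def:guard}. The sets $T_1,T_2,T_3$ then intersect pairwise. If they have a common
vertex, we conclude as before. If not, each $\co{T_i}$ contains a vertex lying in neither of the
other two complements, and all three complements contain $\co A$. Applying
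Proposition~\ref{prop:triple} to the complements again gives $4k\le3k$. The proof of
Lemma~\ref{lem:link} now yields $2^{m-1}\le n^2$, so the ratio becomes $4+8\log_2n$.
\end{remark}

\begin{thebibliography}{WGMV95}

\bibitem[BC97]{BC97}
P.~Berman and C.~Coulston.
On-line algorithms for Steiner tree problems.
In \emph{STOC}, pages 344--353, 1997.

\bibitem[BCW22]{BCW22}
C.~Beideman, K.~Chandrasekaran, and W.~Wang.
Approximate minimum cuts and their enumeration.
arXiv:2211.16747, 2022.

\bibitem[CTZ21]{CTZ21}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger approaches.
In \emph{STOC}, 2021.

\bibitem[DKL76]{DKL76}
E.~A. Dinitz, A.~V. Karzanov, and M.~V. Lomonosov.
On the structure of a family of minimal weighted cuts in a graph.
In \emph{Studies in Discrete Optimization}, pages 290--306. Nauka, 1976.

\bibitem[DST24]{DST24}
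M.~De, S.~Singh, and C.~D. T\'oth.
Online hitting sets for disks of bounded radii.
arXiv:2412.04646, 2024.

\bibitem[GHL26]{GHL26}
M.~Garg, F.~Hommelsheim, and A.~Lindermayr.
Optimal online weighted connectivity augmentation.
arXiv:2610.42046, 2026.

\bibitem[GKR12]{GKR12}
A.~Gupta, R.~Krishnaswamy, and R.~Ravi.
Online and stochastic survivable network design.
\emph{SIAM Journal on Computing}, 41(6), 2012.

\bibitem[GR95]{GR95}
M.~X. Goemans and V.~S. Ramakrishnan.
Minimizing submodular functions over families of sets.
\emph{Combinatorica}, 15(4), 1995.

\bibitem[GS26]{GS26}
M.~Garg and A.~Subramanian.
Online connectivity augmentation.
In \emph{SODA}, 2026. arXiv:2606.18160.

\bibitem[HSUZ26]{HSUZ26}
D.~Hathcock, A.~Subramanian, S.~W. Umboh, and M.~Zlatin.
Weighted and unweighted online connectivity augmentation via geometric hitting set.
arXiv:2611.08570, 2026.

\bibitem[LMT26]{LMT26}
Y.~Long, S.~Mahabadi, and J.~Tarnawski.
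Online vertex connectivity augmentation.
arXiv:2611.15669, 2026.

\bibitem[Lov79]{Lov79}
L.~Lov\'asz.
\emph{Combinatorial Problems and Exercises}.
North-Holland, 1979.

\bibitem[NUW22]{NUW22}
J.~Naor, S.~W. Umboh, and D.~P. Williamson.
Tight bounds for online weighted tree augmentation.
\emph{Algorithmica}, 84, 2022.

\bibitem[TZ23]{TZ23}
V.~Traub and R.~Zenklusen.
A $(1.5+\varepsilon)$-approximation algorithm for weighted connectivity augmentation.
In \emph{STOC}, pages 1820--1833, 2023.

\bibitem[WGMV95]{WGMV95}
D.~P. Williamson, M.~X. Goemans, M.~Mihail, and V.~V. Vazirani.
A primal-dual approximation algorithm for generalized Steiner network problems.
\emph{Combinatorica}, 15(3), 1995.

\end{thebibliography}

\appendix

\section{Proof of Proposition~\ref{prop:triple}}\label{app:triple}

\begin{proof}
Label each vertex by the vector in $\{0,1\}^3$ that records its membership in $T_1,T_2,T_3$. The
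sets $P_0,\dots,P_3$ are the classes of the four labels with an odd number of ones. An edge whose
endpoint labels differ in $h$ coordinates contributes $h$ to the right-hand side. To the left-hand
side it contributes $0$ if $h=0$. It contributes $1$ if $h=1$, since exactly one of the two labels
is then odd. If $h\ge2$, it contributes at most $2$, since the $P_i$ are disjoint. Summing over the
edges proves the inequality.
\end{proof}

\section{Running Time}\label{app:time}

There are at most $|L|$ rounds in total, and each can be implemented by maximum flow computations.

\paragraph{Selecting the cut.}
Compute a maximum $s$--$t$ flow, with unit capacities, in $G$ together with the bought links. If
its value exceeds $k$, the request is served. Otherwise, the vertices reachable from $s$ in the
residual graph form the required minimal cut $S$.

\paragraph{Computing a guard of $A$.}
Start with the set of all links covering $A$. Go through them once, discarding a link whenever the
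remaining set $Y$ still covers all large subcuts. The result is inclusion-minimal.

To test a set $Y$, let $Z$ consist of $\co A$ and all endpoints of links in $Y$. The set $Y$ misses
a large subcut exactly when, for some endpoint $x\notin Z$ of a link covering $A$, there is a
$k$-cut $T$ with $x\in T$, $T\cap Z=\emptyset$, and $|T|>\frac23|A|$. For each such $x$, compute a
maximum flow from $x$ to $Z$ in $G$. If its value exceeds $k$, no $k$-cut separates $x$ from $Z$.
Otherwise, the largest $k$-cut containing $x$ and avoiding $Z$ consists of the vertices that cannot
reach $Z$ in the residual graph, and we compare its size with $\frac23|A|$.

\end{document}
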